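\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\da}{\delta_{\alpha}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title{Exact asymptotics for a multifractal zeta function\\ on the whole spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Baker attached a zeta function to a Gibbs measure on a cookie cutter set, a local dimension $\alpha$ and a window $[a,b]$. For $\alpha$ inside the multifractal spectrum and wide windows, he bounded it above and below by multiples of $(\sigma-\da)^{-1/2}$. We determine its behaviour at $\da$ for every $\alpha$ in the closed spectrum and all $a,b$ outside a countable set, which cannot be dispensed with. Inside the spectrum we find the exact constant. At the endpoints we prove a dichotomy: if the abscissa of convergence is $\da$, the function is either asymptotic to $C(\sigma-\da)^{-p}$ with $p$ an integer, or grows faster than every power. A dynamical criterion decides between the two.
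\end{abstract}

\section{Introduction}
\subsection{Cookie cutter sets and multifractal analysis}
Let $I_1,\dots,I_k\subset[0,1]$, $k\ge2$, be disjoint closed intervals. Let $T$ map each of them onto $[0,1]$ by a $C^{1+\epsilon}$ diffeomorphism with $|T'|>1$. The cookie cutter set $\Lambda$ consists of the points on which all iterates of $T$ are defined. We identify $(\Lambda,T)$ with the one-sided full shift on $k$ letters. For a word $w$ of length $|w|$, we write $I_w$ for the interval of points whose itinerary starts with $w$, and $[w]=I_w\cap\Lambda$. Put $\phi=-\log|T'|$ and $\varphi^n=\sum_{j<n}\varphi\circ T^j$.

Throughout, $\mu$ is the Gibbs measure of a H\"older function $\psi$ with pressure $P(\psi)=0$, and $\da$ is the Hausdorff dimension of the set where $\mu$ has local dimension $\alpha$. Set
$$f=\psi-\alpha\phi,\qquad \mathcal I_\alpha=\Big\{\int f\,d\nu:\nu\text{ invariant}\Big\},\qquad \mathcal R=\{\alpha:0\in\mathcal I_\alpha\}.$$
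Invariant measures are always probability measures. The set $\mathcal R$ is a compact interval, and $\alpha$ is interior to it exactly when $0\in\inte\mathcal I_\alpha$. Write $\chi(\nu)=-\int\phi\,d\nu$ and $d(\nu)=h(\nu)/\chi(\nu)$, where $h$ is entropy. For all $\alpha\in\mathcal R$, endpoints included, it is known \cite{FLW,Ol} that
\begin{equation}\label{var}
\da=\max\Big\{d(\nu):\int f\,d\nu=0\Big\}.
\end{equation}
If $0\in\inte\mathcal I_\alpha$, there is a unique $\xi\in\R$ such that $P(\da\phi+\xi f)=0$ and the Gibbs measure $\nu_*$ of $\da\phi+\xi f$ satisfies $\int f\,d\nu_*=0$; see \cite[Section 3]{Ba} and \cite[Theorem 21.1]{Pe}.

\subsection{Multifractal zeta functions}
Several zeta functions have been designed to do for multifractal measures what the geometric zeta function of \cite{LF} does for sets. The one in \cite{ELMR} sums over intervals on which $\log\mu(I)/\log|I|$ equals $\alpha$. Mijovi\'c and Olsen \cite{MO} let this ratio range over a target set and compute the abscissa of convergence. We study the function introduced by Baker \cite{Ba}. For $0<a<b$ it is
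$$\zeta(s)=\sum_{w:\ a|I_w|^\alpha\le\mu(I_w)\le b|I_w|^\alpha}|I_w|^s,$$
the sum being over non-empty words. With
$$\Delta(w)=\log\mu(I_w)-\alpha\log|I_w|,\qquad J=[\log a,\log b],$$
the condition on $w$ reads $\Delta(w)\in J$.

Baker shows that the sum is finite if $\alpha\notin\mathcal R$. His main theorem concerns $0\in\inte\mathcal I_\alpha$. It says that $(\sigma-\da)^{1/2}\zeta(\sigma)$ stays bounded as $\sigma\downarrow\da$, and stays away from zero if the window is wide enough. (Width should be measured by $b/a$ rather than $b-a$; see Example \ref{ex1}.) His upper and lower constants differ, even under the non-lattice hypothesis that he calls Condition B. For $0$ an endpoint of $\mathcal I_\alpha$, he observes in \cite[Section 6]{Ba} that the behaviour depends on $a$ and $b$, and leaves the problem open. Our main result covers all of $\mathcal R$.

\begin{thm}\label{main}
For every $\alpha\in\mathcal R$ there is a countable set $\mathcal E\subset(0,\infty)$ such that, for all $a<b$ outside $\mathcal E$, exactly one of the following holds.
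\begin{enumerate}
\item[(A)] The abscissa of convergence of $\zeta$ is smaller than $\da$.
\item[(B)] The abscissa is $\da$, and $\zeta(\sigma)\sim C(\sigma-\da)^{-p}$ as $\sigma\downarrow\da$ for some $C>0$. Here $p=1/2$ if $0\in\inte\mathcal I_\alpha$, and $p$ is a positive integer otherwise.
\item[(C)] The abscissa is $\da$, the point $0$ is an endpoint of $\mathcal I_\alpha$, and $(\sigma-\da)^p\zeta(\sigma)\to\infty$ as $\sigma\downarrow\da$ for every $p$.
\end{enumerate}
Case (A) does not occur when $a$ is small enough and $b$ is large enough.
\end{thm}

Section \ref{examples} shows that $\mathcal E$ cannot be omitted, even for $C^\infty$ maps and Bernoulli measures. It also shows that every positive integer occurs in (B), and that the growth in (C) can be arbitrarily fast.

Theorem \ref{main} follows from two more precise statements. For the first, suppose $0\in\inte\mathcal I_\alpha$. Let $H$ be the closed subgroup of $\R$ generated by the numbers $f^n(x)$ with $T^nx=x$. Either $H=\R$, which is Condition B, or $H=\kappa\Z$ with $\kappa>0$. Put
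$$W(w)=|I_w|^{\da}e^{\xi\Delta(w)},\qquad \varsigma^2=\lim_{n\to\infty}\frac1n\int(f^n)^2d\nu_*,\qquad A=\big(2\chi(\nu_*)\varsigma^2\big)^{-1/2}.$$

\begin{thm}\label{interior}
Suppose $0\in\inte\mathcal I_\alpha$.
\begin{enumerate}
\item[(i)] If $H=\R$, then $c_0=\lim_n\sum_{|w|=n}W(w)$ exists in $(0,\infty)$, and for all $a<b$
$$\lim_{\sigma\downarrow\da}(\sigma-\da)^{1/2}\zeta(\sigma)=Ac_0\int_a^bx^{-\xi-1}dx.$$
\item[(ii)] If $H=\kappa\Z$, let $\rho_n$ be the measure on $\R/\kappa\Z$ that puts mass $W(w)$ at $\Delta(w)$ for each word of length $n$. Then $\rho_n$ converges weakly to some $\rho\neq0$. Let $\tilde\rho$ be its periodic lift to $\R$, and $dm=A\kappa e^{-\xi x}d\tilde\rho(x)$. For all $a<b$,
$$m(\inte J)\le\liminf_{\sigma\downarrow\da}(\sigma-\da)^{1/2}\zeta(\sigma)\le\limsup_{\sigma\downarrow\da}(\sigma-\da)^{1/2}\zeta(\sigma)\le m(J).$$
The left side is positive if $b/a>e^\kappa$. If $J\cap\supp m=\emptyset$, then $\zeta$ is a finite sum.
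\end{enumerate}
\end{thm}

The endpoint statement needs some terminology.

\begin{mydef}\label{def}
An ergodic measure $\nu$ is \emph{dominant} if $\int f\,d\nu=0$ and $d(\nu)=\da$. It is \emph{isolated} if for some $\eta>0$ every point $x=T^nx$ with $\dist(x,\supp\nu)<\eta$ and $|f^n(x)|<\eta$ lies in $\supp\nu$.

For $t\in\R$, let $X_t$ be the set of $x\in\Lambda$ each of whose prefixes occurs in words $z$ with $\Delta(z)$ arbitrarily close to $t$. This set is closed and forward invariant. Let $D(t)$ be the supremum of $d(\nu)$ over the ergodic measures on $X_t$, with $D(t)=-\infty$ if $X_t=\emptyset$.
\end{mydef}

\begin{thm}\label{endpoint}
Suppose $0$ is an endpoint of $\mathcal I_\alpha$ (we allow $\mathcal I_\alpha=\{0\}$). There is a countable set $\mathcal E$ such that the following hold for all $a<b$ outside $\mathcal E$.
\begin{enumerate}
\item[(i)] The abscissa of convergence of $\zeta$ is $\sup_JD$, which is at most $\da$.
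\item[(ii)] If no $X_t$ with $t\in J$ carries a dominant measure, then (A) holds. If one of them carries a non-isolated dominant measure, then (C) holds. In the remaining case (B) holds, with $p$ a positive integer.
\item[(iii)] If $a$ is small enough and $b$ is large enough, then (B) holds when all dominant measures are isolated, and (C) holds otherwise.
\item[(iv)] In case (B), $p=1$ if $f$ is cohomologous to zero. Otherwise $p\to\infty$ as $a\to0$ and $b\to\infty$.
\end{enumerate}
\end{thm}

Part (iv) also settles the question of the growth of $\zeta$ when $f$ is cohomologous to zero, raised in \cite[Section 5]{Ba}.

The proof of Theorem \ref{interior} uses the Fourier method of \cite{Ba}, which goes back to work such as \cite{KS}. What we add is an identity that relates the true lengths and masses of intervals to the Ruelle operator without any loss of constants. It is in the spirit of Lalley's treatment of finite words \cite{La}. Theorem \ref{endpoint} needs a different argument, since there is no $\xi$ at an endpoint. We cut words into long pieces that follow the dominant measures and short connections between them. Such decompositions are familiar from zero temperature limits, where the potential is locally constant \cite{CGU} or the Aubry set is assumed to be of finite type \cite{LM}. Here no such assumption is made: we show that polynomial growth itself forces the relevant sets to be of finite type.

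\subsection{Ergodic Theory}\label{erg}
Give $\Lambda$ the metric $\theta^{n}$, where $n$ is the length of the common prefix. We take $\theta<1$ so close to $1$ that $\psi$ is Lipschitz and $\phi$ varies by $O(\theta^{|w|})$ on $I_w$. Ruelle operators $L_\varphi G(x)=\sum_{Ty=x}e^{\varphi(y)}G(y)$ act on Lipschitz functions. We use the following facts from \cite{PP}.

On an irreducible subshift of finite type, a real Lipschitz $\varphi$ has a unique equilibrium state. It is fully supported and has the Gibbs property. The number $e^{P(\varphi)}$ is a simple isolated eigenvalue of $L_\varphi$, and on $\Lambda$ the rest of the spectrum lies in a smaller disc. This eigenvalue and its projection vary analytically under complex perturbations of $\varphi$. The first two derivatives of $P$ in a given direction are the mean and the asymptotic variance for the equilibrium state. The variance vanishes only for functions cohomologous to constants; in particular $\varsigma^2>0$.

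If $\varphi,\varphi'$ are real and Lipschitz on $\Lambda$ and $P(\varphi)=0$, then $L_{\varphi+i\varphi'}$ has spectral radius at most $1$. If $1$ is in its spectrum, then $e^{i\varphi'}=\Theta\circ T/\Theta$ for a Lipschitz function $\Theta$ of modulus one. By Liv\v sic's theorem, such a $\Theta$ exists if and only if all periodic sums of $\varphi'$ lie in $2\pi\Z$.

We also use the variational principle and the upper semicontinuity of entropy on arbitrary subshifts, and the formulas of Kac and Abramov for induced maps. Finally, after adding a coboundary to $\psi$ we may assume $L_\psi1=1$. This affects none of the statements above.

\section{Words and loops}
From now on the empty word is included in all sums, which changes $\zeta$ by at most $1$. Write $\ell(w)=\log|I_w|$. For $\epsilon>0$ define a measure on $\R$ by
$$M_\epsilon(U)=\sum_{w:\Delta(w)\in U}|I_w|^{\da+\epsilon},$$
so that $\zeta(\da+\epsilon)=M_\epsilon(J)$. For a subshift $Y$, let $\Lg(Y)$ be the set of words that occur in $Y$, and $\Lg_n(Y)$ those of length $n$.

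A non-empty word $q$ is a \emph{$w$-loop} if $qw$ begins with $w$, or equivalently if $q^\infty\in[w]$. Its \emph{cost} is $c(q)=f^{|q|}(q^\infty)$. We say that two words \emph{have the same $n$-ends} if they share their first $n$ letters and their last $n$ letters.

\begin{lem}\label{words}
Let $(F,\varphi)$ be $(\ell,\phi)$ or $(\Delta,f)$. The following hold with uniform constants.
\begin{enumerate}
\item[(a)] If the word $v$ and the point $x$ share their first $n$ letters, then $F(uv)=F(v)+\varphi^{|u|}(ux)+O(\theta^n)$. In particular $F(u)=\varphi^{|u|}(ux)+O(1)$ and $F(uv)=F(u)+F(v)+O(1)$.
\item[(b)] If $y,y'$ have the same $n$-ends, then $F(uyv)-F(uy'v)=F(y)-F(y')+O(\theta^n)$.
\item[(c)] If $q$ is a $w$-loop, then $\Delta(uqwv)=\Delta(uwv)+c(q)+O(\theta^{|w|})$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T_u:[0,1]\to I_u$ be the inverse branch. Then
$$|I_{uv}|=\int_{I_v}e^{\phi^{|u|}(T_ux')}dx',\qquad \mu(I_{uv})=\int_{[v]}e^{\psi^{|u|}(ux')}d\mu(x').$$
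Replacing $x'$ by $x$ changes the exponents by $O(\theta^n)$, which gives (a).

By (a), $F(uyv)-F(yv)$ and $F(uy'v)-F(y'v)$ differ by $O(\theta^n)$. If $w$ is the common suffix of length $n$, then (a) also gives $F(yv)-F(y)=F(wv)-F(w)+O(\theta^n)$, and likewise for $y'$. This proves (b). For (c), use (b) with $y=qw$ and $y'=w$, and then (a) with $x=q^\infty$.
\end{proof}

For an ergodic $\nu$ and $w\in\Lg(\supp\nu)$, let $Q_\nu(w)$ be the set of $w$-loops $q$ with $qw\in\Lg(\supp\nu)$. The next lemma supplies all our lower bounds at the endpoints.

\begin{lem}\label{return}
Let $\nu$ be ergodic with support $Y$, and let $w\in\Lg(Y)$.
\begin{enumerate}
\item[(a)] There is $c>0$ with $\sum_{q\in Q_\nu(w)}|I_q|^{d(\nu)+\epsilon}\ge c/\epsilon$ for $0<\epsilon<1$.
\item[(b)] Fix words $u,v$, a word $\omega\notin\Lg(Y)$ and $j\ge1$. The sum of $|I_z|^{d(\nu)+\epsilon}$ over the distinct words $z=uq_1\omega q_2\omega\cdots\omega q_jwv$, $q_i\in Q_\nu(w)$, is at least $c'\epsilon^{-j}$ for some $c'>0$.
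\end{enumerate}
\end{lem}
\begin{proof}
(a) Induce on $[w]$. For $x\in[w]$ let $q_j(x)$ be the prefix of $x$ whose length is the $j$-th return time. Almost surely $q_j(x)\in Q_\nu(w)$. The partition by the value of $q_1$ generates the induced map, and it has finite entropy since the return time is integrable. By Abramov's formula, the random word $q_j$ has entropy at least $jh(\nu)/\nu[w]$. By Kac's formula, $\ell(q_j)$ has mean $-j\chi(\nu)/\nu[w]+O(1)$. Summing over the values $q$ of $q_j$, Jensen's inequality gives
$$\log\sum_q|I_q|^{d(\nu)+\epsilon}\ge\frac{j\big(h(\nu)-(d(\nu)+\epsilon)\chi(\nu)\big)}{\nu[w]}-O(1)=-\frac{j\epsilon\chi(\nu)}{\nu[w]}-O(1).$$
The word $q$ determines $j$, since $w$ occurs exactly $j+1$ times in $qw$. Now sum over $j$.

(b) Suppose $z$ and $q_1,\dots,q_{i-1}$ are known, with $i<j$. The rest of $z$ begins with $q_i\omega$, so its longest prefix in $\Lg(Y)$ has length in $[|q_i|,|q_i|+|\omega|)$. This leaves at most $|\omega|$ choices for $q_i$. Thus each $z$ arises at most $|\omega|^{j-1}$ times, and (b) follows from (a) and Lemma \ref{words}(a).
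\end{proof}

\section{The interior and a proof of Theorem \ref{interior}}
Assume $0\in\inte\mathcal I_\alpha$. By the Gibbs property, $W(w)$ is comparable to $\nu_*[w]$, so $\sum_{|w|=n}W(w)$ is bounded above and away from zero. For $\epsilon\ge0$ and $t\in\R$ put
$$F=(\da+\epsilon)\ell+(\xi+it)\Delta,\qquad\varphi=(\da+\epsilon)\phi+(\xi+it)f,\qquad L_{\epsilon,t}=L_\varphi.$$
Lemma \ref{words}(a) holds for $(F,\varphi)$, locally uniformly in $(\epsilon,t)$. For $\epsilon>0$ the series $Z(\epsilon,t)=\sum_we^{F(w)}$ converges absolutely.

Let $\Gamma=\{\tau:\tau H\subset2\pi\Z\}$, which is $\{0\}$ or $(2\pi/\kappa)\Z$. By Section \ref{erg}, $1-L_{0,t}$ is invertible for $t\notin\Gamma$. For $\tau\in\Gamma$ the operator $L_{\epsilon,\tau+t}$ is conjugate to $L_{\epsilon,t}$ by a multiplication operator $\Theta$. Hence $L^n_{0,\tau}$ converges to a rank one projection $\Pi_\tau$.

\begin{lem}\label{identity}
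There are linear functionals $B_{\epsilon,t}$, norm continuous in $(\epsilon,t)\in[0,\infty)\times\R$, such that
$$Z(\epsilon,t)=B_{\epsilon,t}\big((1-L_{\epsilon,t})^{-1}1\big)\qquad(\epsilon>0).$$
Moreover, for $\tau\in\Gamma$,
$$c_\tau:=B_{0,\tau}(\Pi_\tau1)=\lim_{n\to\infty}\sum_{|w|=n}W(w)e^{i\tau\Delta(w)}.$$
\end{lem}
\begin{proof}
Fix $x\in\Lambda$, write $L=L_{\epsilon,t}$, and let $S_n(G)=\sum_{|w|=n}e^{F(w)}G(wx)$. By Lemma \ref{words}(a),
$$S_{n+1}(G)-S_n(LG)=\sum_{|w|=n}\sum_{j=1}^k\big(e^{F(jw)}-e^{F(w)+\varphi(jwx)}\big)G(jwx)=O(\theta^n\|G\|_\infty).$$
So the formula
$$B_{\epsilon,t}(G)=S_0(G)+\sum_{n\ge0}\big(S_{n+1}(G)-S_n(LG)\big)$$
defines a norm continuous family. For $\epsilon>0$ the right side can be rearranged as $\sum_nS_n(G-LG)$. This gives the first claim.

Now take $(\epsilon,t)=(0,\tau)$. For $G=\Pi_\tau1$ we have $LG=G$, so the series telescopes and $c_\tau=\lim_rS_r(\Pi_\tau1)$. Lemma \ref{words}(a) also gives $S_{n+r}(1)=S_r(L^n1)+O(\theta^r)$, uniformly in $n$. Letting $n\to\infty$ and then $r\to\infty$ shows that $S_n(1)\to c_\tau$.
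\end{proof}

\begin{prop}\label{fourier}
Let $g(x)=\frac1{2\pi}\int\hat g(t)e^{itx}dt$, where $\hat g$ is continuous with compact support. Then
$$\lim_{\epsilon\downarrow0}\sqrt\epsilon\int g(x)e^{\xi x}dM_\epsilon(x)=A\sum_{\tau\in\Gamma}c_\tau\hat g(\tau).$$
\end{prop}
\begin{proof}
The integral equals $\frac1{2\pi}\int\hat g(t)Z(\epsilon,t)\,dt$. By Lemma \ref{identity}, $Z$ stays bounded as $\epsilon\downarrow0$ on compact sets disjoint from $\Gamma$. Near $\tau\in\Gamma$, perturbation theory gives
$$Z(\epsilon,\tau+t)=\frac{\beta_\tau(\epsilon,t)}{1-\lambda(\epsilon,t)}+O(1).$$
Here $\beta_\tau$ is continuous, $\beta_\tau(0,0)=c_\tau$, and $\lambda(\epsilon,t)$ is the leading eigenvalue of $L_{\epsilon,t}$. Since $\int f\,d\nu_*=0$,
$$1-\lambda(\epsilon,t)=\chi(\nu_*)\epsilon+\tfrac12\varsigma^2t^2+O(\epsilon^2+\epsilon|t|+|t|^3).$$
In particular $|1-\lambda|\ge c(\epsilon+t^2)$ for small $\epsilon$ and $t$. Substitute $t=\sqrt\epsilon\,r$. By dominated convergence, a small neighbourhood of $\tau$ contributes in the limit
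$$\frac{c_\tau\hat g(\tau)}{2\pi}\int_\R\frac{dr}{\chi(\nu_*)+\varsigma^2r^2/2}=Ac_\tau\hat g(\tau).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{interior}]
Lemma \ref{identity} shows that $c_0$ exists, and it is positive. If $H=\R$, put $dm=Ac_0e^{-\xi x}dx$. If $H=\kappa\Z$, the same lemma shows that every Fourier coefficient of $\rho_n$ converges. So $\rho_n\to\rho$, where $\int e^{i\tau x}d\rho=c_\tau$.

Following a standard device from local limit theory \cite[Chapter 10]{Br}, let $g_0(x)=(\sin^2x+\sin^2\sqrt2x)/x^2$. This function is strictly positive, and Proposition \ref{fourier} applies to $g(x)=g_0(x)e^{irx}$ for each $r\in\R$. In both cases the limit is $\int g(x)e^{\xi x}dm(x)$. For $H=\kappa\Z$ this uses the Poisson formula $\sum_\tau\hat g(\tau)e^{i\tau x}=\kappa\sum_jg(x+j\kappa)$. By L\'evy's continuity theorem, the finite measures $\sqrt\epsilon\,g_0e^{\xi x}M_\epsilon$ converge weakly to $g_0e^{\xi x}m$. Hence $\sqrt\epsilon M_\epsilon\to m$ vaguely. This proves (i) and the inequalities in (ii). An open interval longer than $\kappa$ has positive $\tilde\rho$-measure.

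Finally, suppose $H=\kappa\Z$ and infinitely many words have $\Delta(w)\in J$. Choose such words with $|w_j|\to\infty$ and $\Delta(w_j)\to t\in J$. For any $z$, the word $w_jz$ is a $w_j$-loop with cost in $\kappa\Z$. By Lemma \ref{words}(c), $\Delta(w_jzw_j)$ is within $O(\theta^{|w_j|})$ of $\Delta(w_j)$ modulo $\kappa$. Also $\sum_{|z|=n}W(w_jzw_j)\ge cW(w_j)^2$ for all $n$. So $\rho$ charges a closed interval of radius $O(\theta^{|w_j|})$ about $\Delta(w_j)$, and $t\in\supp m$.
\end{proof}

\section{The endpoints and a proof of Theorem \ref{endpoint}}
We assume $\min\mathcal I_\alpha=0$. In the other case replace $f,\Delta,J$ by their negatives. All costs are now non-negative.

\subsection{Minimising measures}
We begin with a standard construction of ergodic optimisation, the Ma\~n\'e--Conze--Guivarc'h lemma (see \cite{CLT}). Since $f^{|u|}(ux)\ge c(u)-O(1)$, the function $V(x)=\inf_uf^{|u|}(ux)$ is finite. It is Lipschitz and satisfies $V\circ T\le V+f$. Thus
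$$f_0=f+V-V\circ T\ge0,\qquad\text{and}\qquad\Delta(z)=f_0^{|z|}(zx)+O(1)\quad\text{for all }z,x.$$
An invariant measure has $\int f\,d\nu=0$ exactly when it is carried by
$$K=\{x:f_0(T^nx)=0\text{ for all }n\ge0\}.$$
The function $\Delta$ is bounded on $\Lg(K)$. On each $X_t$ the sums $f_0^n$ are bounded, so invariant measures on $X_t$ are carried by $K$. By (\ref{var}), $D\le\da$.

\begin{lem}\label{free}
If $y,y'\in\Lg(K)$ have the same $n$-ends, then $\Delta(uyv)=\Delta(uy'v)+O(\theta^n)$ for all $u,v$. If $q$ is a $w$-loop and $qw\in\Lg(K)$, then $c(q)=O(\theta^{|w|})$.
\end{lem}
\begin{proof}
Write $y=y_0w$ with $|w|=n$, and take $x\in K\cap[y]$. By Lemma \ref{words}(a), $\Delta(y)=\Delta(w)+V(T^{|y_0|}x)-V(x)+O(\theta^n)$. Up to $O(\theta^n)$, this depends only on the $n$-ends of $y$. Now apply Lemma \ref{words}(b), and then Lemma \ref{words}(c) with $y=qw$, $y'=w$.
\end{proof}

\begin{lem}\label{upper}
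Let $t\in\R$, let $\mathcal V$ be a finite set of words, and let $X'$ be the set of points of $X_t$ in which no word of $\mathcal V$ occurs. Suppose $d(\nu)<\sigma$ for every ergodic $\nu$ on $X'$. Let $\mathcal F_\gamma$ be the set of words that contain no word of $\mathcal V$ and occur in some $z$ with $|\Delta(z)-t|<\gamma$. Then $\sum_{\omega\in\mathcal F_\gamma}|I_\omega|^{\sigma'}<\infty$ for some $\gamma>0$ and $\sigma'<\sigma$.
\end{lem}
\begin{proof}
Unless $X'$ is empty, $\sigma\phi$ has an ergodic equilibrium state on $X'$, so its pressure there is negative. The same holds for some $\sigma'<\sigma$. Choose $C$ with $|I_{uv}|^{\sigma'}\le C|I_u|^{\sigma'}|I_v|^{\sigma'}$ for all $u,v$, and then $n$ with $C\sum_{w\in\Lg_n(X')}|I_w|^{\sigma'}<1$. This is also possible if $X'=\emptyset$.

For some $j\ge n$, every word of $\mathcal F_{1/j}$ of length at least $j$ begins with a word of $\Lg_n(X')$. Otherwise a sequence of counterexamples would accumulate at a point of $X'$, which is absurd. As $\mathcal F_{1/j}$ is closed under taking subwords, each of its words is a concatenation of words of $\Lg_n(X')$ followed by fewer than $j$ letters. The sum is therefore bounded by a geometric series.
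\end{proof}

\subsection{Non-isolated measures}
\begin{prop}\label{wild}
Suppose $X_t$ carries a non-isolated dominant measure $\nu$. For every neighbourhood $U$ of $t$ and every $p\ge1$ there is $c>0$ with $M_\epsilon(U)\ge c\epsilon^{-p}$ for $0<\epsilon<1$.
\end{prop}
\begin{proof}
Let $Y=\supp\nu$ and let $\eta>0$ be small. The implied constants below do not depend on $\eta$. Choose $w\in\Lg(Y)$ with $\theta^{|w|}<\eta$, and words $u,v$ with $|\Delta(uwv)-t|<\eta$.

We construct a $w$-loop $\omega\notin\Lg(Y)$ of cost $O(\eta)$. As $\nu$ is not isolated, there are $w'\in\Lg(Y)$ with $\theta^{|w'|}<\eta$ and a $w'$-loop $q$ with $c(q)<\eta$ and $q^\infty\notin Y$. Let $j\ge1$ be least with $q^jw'\notin\Lg(Y)$. Lemma \ref{free} gives $(j-1)c(q)=O(\eta)$, so $c(q^j)=O(\eta)$. By ergodicity there are $z,z'$ with $wzw'z'w\in\Lg(Y)$. Put $\omega=wzq^jw'z'$. This is a $w$-loop outside $\Lg(Y)$. By Lemmas \ref{words}(c) and \ref{free},
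$$c(\omega)=\Delta(\omega w)-\Delta(w)+O(\eta)=\Delta(wzw'z'w)-\Delta(w)+O(\eta)=O(\eta).$$

Each word $uq_1\omega\cdots\omega q_pwv$ with $q_i\in Q_\nu(w)$ is obtained from $uwv$ by inserting $2p-1$ loops of cost $O(\eta)$. Its value of $\Delta$ is therefore $t+O(p\eta)$, which lies in $U$ if $\eta$ is small enough. Lemma \ref{return}(b) completes the proof.
\end{proof}

\subsection{Isolated measures}
\begin{lem}\label{sft}
Let $\nu$ be an isolated dominant measure with support $Y$. Then $Y$ is an irreducible subshift of finite type, $\da\phi$ has pressure zero on $Y$, and $\nu$ is its equilibrium state. Some neighbourhood of $Y$ is null for every other dominant measure.

If all dominant measures on $X_t$ are isolated, there are finitely many of them.
\end{lem}
\begin{proof}
By isolation and Lemma \ref{free}, there is $N$ with the following property:
\begin{equation}\label{closing}
w\in\Lg(Y),\quad|w|\ge N,\quad q\text{ a $w$-loop},\quad qw\in\Lg(K)\quad\Longrightarrow\quad q^\infty\in Y.
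\end{equation}
Suppose $uw,wv\in\Lg(Y)$ and $|w|\ge N$. By ergodicity $wvzuw\in\Lg(Y)$ for some $z$. Then $(wvzu)^\infty\in Y$, so $uwv\in\Lg(Y)$. Thus $Y$ is of finite type, and it is irreducible because $\nu$ is ergodic. As $Y\subset K$, the claims about pressure follow from (\ref{var}).

Let $\nu'$ be dominant with $\nu'[w]>0$ for some $w\in\Lg_N(Y)$. Every word of $\Lg(\supp\nu')$ occurs in a loop of $Q_{\nu'}(w)$. By (\ref{closing}), $\supp\nu'\subset Y$, and uniqueness of the equilibrium state gives $\nu'=\nu$.

For the last claim, suppose distinct dominant measures $\nu_j$ on $X_t$ converge to $\nu_\infty$. Upper semicontinuity gives $h(\nu_\infty)\ge\da\chi(\nu_\infty)$, so almost every ergodic component of $\nu_\infty$ is dominant. Choose one, $\nu$, carried by $\supp\nu_\infty$. It is isolated, and every neighbourhood of $\supp\nu$ is charged by $\nu_j$ for large $j$. Hence $\nu_j=\nu$ for large $j$, a contradiction.
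\end{proof}

\begin{prop}\label{tame}
Suppose $X_t$ carries a dominant measure, and all dominant measures on $X_t$ are isolated. Then there are an integer $p\ge1$ and an open interval $U\ni t$ such that $\epsilon^pM_\epsilon$ converges vaguely on $U$, as $\epsilon\downarrow0$, to a finite measure whose support contains $t$.
\end{prop}
\begin{proof}
Let $\nu_1,\dots,\nu_r$ be these measures. By Lemma \ref{sft} their supports $Y_1,\dots,Y_r$ are disjoint subshifts of finite type. Put $Y=\bigcup Y_i$. There is $\eta>0$ such that for all large $N$:
\begin{itemize}
\item the sets $\Lg_N(Y_i)$ are disjoint;
\item a word of length at least $N$ lies in $\Lg(Y)$ if all its subwords of length $N$ do;
\item if $w\in\Lg_N(Y)$ and $q$ is a $w$-loop with $qw\notin\Lg(Y)$, then $c(q)\ge\eta$.
\end{itemize}
Fix such an $N$. A \emph{stretch} of a word $z$ is a maximal interval of at least $N$ positions on which $z$ spells a word of $\Lg(Y)$. Two stretches overlap in fewer than $N$ positions.

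\medskip\noindent\textbf{Step 1.} \textit{The choice of $p$.}
Suppose two stretches of $z$ begin with the same $w\in\Lg_N(Y)$. The part of $z$ from the start of the first up to the start of the second is a $w$-loop $q$, and $qw\notin\Lg(Y)$ by maximality. So the sum of $f_0$ over these positions, along any point of $[z]$, is at least $\eta-O(\theta^N)$. We may assume this exceeds $\eta/2$. The total sum of $f_0\ge0$ along $z$ is $\Delta(z)+O(1)$. Hence words with $\Delta(z)\le t+1$ have a bounded number of stretches.

Let $p$ be the largest integer such that, for all $n$ and $\gamma>0$, some $z$ with $|\Delta(z)-t|<\gamma$ has $p$ stretches of length at least $n$. Since $\emptyset\ne Y\subset X_t$, we have $p\ge1$. Increasing $N$ merely discards the short stretches. So we may increase $N$ and choose $U=(t-\gamma,t+\gamma)$ so that \emph{every word with $\Delta(z)\in U$ has at most $p$ stretches}.

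\medskip\noindent\textbf{Step 2.} \textit{Decomposition.}
Apply Lemma \ref{upper} with $\mathcal V=\Lg_N(Y)$ and $\sigma=\da$. This is allowed because $X'$ carries no dominant measure. After decreasing $\gamma$, we get $\sum_{\omega\in\mathcal F}|I_\omega|^{\da}<\infty$ for $\mathcal F=\mathcal F_\gamma$.

Mark the positions of $z$ at which a word of $\Lg_N(Y)$ begins. The maximal runs of marked positions correspond to the stretches. If $\Delta(z)\in U$ and $z$ has $j$ stretches, we obtain a canonical factorisation
\begin{equation}\label{dec}
z=\omega_0y_1\omega_1\cdots y_j\omega_j,\qquad y_i\in\Lg(Y),\quad\omega_i\in\mathcal F,
\end{equation}
in which the $y_i$ occupy the marked runs. The Gibbs property of the $\nu_i$ gives $\sum_{y\in\Lg(Y)}|I_y|^{\da+\epsilon}=O(1/\epsilon)$. So the words with given $\omega_0,\dots,\omega_j$ contribute $O(\epsilon^{-j}\prod_i|I_{\omega_i}|^{\da})$ to $M_\epsilon(U)$. Therefore $M_\epsilon(U)=O(\epsilon^{-p})$, and the words with fewer than $p$ stretches are negligible.

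\medskip\noindent\textbf{Step 3.} \textit{Convergence.}
It suffices to show that $\epsilon^p\int g\,dM_\epsilon$ converges for each Lipschitz $g$ compactly supported in $U$. By Step 2 and dominated convergence, we may restrict to words (\ref{dec}) with $j=p$ and with $\omega_0,\dots,\omega_p$ fixed. Call the resulting normalised sum $\Sigma(\epsilon)$.

Fix $n\ge N$. Words with some $|y_i|<2n$ contribute $O(\epsilon)$ to $\Sigma(\epsilon)$, with a constant depending on $n$. Divide the remaining tuples $(y_1,\dots,y_p)\in\Lg(Y)^p$ into finitely many classes according to the $n$-ends of the $y_i$. Whether (\ref{dec}) is the canonical factorisation depends only on the class. By Lemmas \ref{free} and \ref{words}(b), both $\Delta(z)$ and $\ell(z)-\sum_i\ell(y_i)$ are constant on each class up to $O(\theta^n)$. So, up to an error $O(\theta^n)+o(1)$, $\Sigma(\epsilon)$ is a linear combination, with coefficients independent of $\epsilon$, of products of $p$ sums
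$$\epsilon\sum_{y\in\Lg(Y):\ y=u\cdots v}|I_y|^{\da+\epsilon},\qquad u,v\in\Lg_n(Y_i)\text{ for some }i.$$

Choose $x\in Y_i\cap[v]$, and let $L_\epsilon$ be the Ruelle operator of $(\da+\epsilon)\phi$ on $Y_i$. We have $y_0v\in\Lg(Y)$ if and only if $y_0x\in Y_i$. By Lemma \ref{words}(a), the sum above is
$$e^{O(\theta^n)}\,|I_v|^{\da+\epsilon}\,\big(\epsilon(1-L_\epsilon)^{-1}1_{[u]}\big)(x)+o(1).$$
Now $1$ is a simple isolated eigenvalue of $L_0$, and it moves with derivative $-\chi(\nu_i)\ne0$. Hence $\epsilon(1-L_\epsilon)^{-1}$ converges as $\epsilon\downarrow0$. The total weight of all classes is bounded independently of $n$, by Step 2. It follows that $\limsup\Sigma(\epsilon)-\liminf\Sigma(\epsilon)=O(\theta^n)$. As $n$ is arbitrary, $\Sigma(\epsilon)$ converges.

\medskip\noindent\textbf{Step 4.} \textit{Positivity.}
Let $U'\subset U$ be a compact neighbourhood of $t$, and let $n\ge N$ be large. Choose $z$ with $|\Delta(z)-t|<\theta^n$ and with $p$ stretches of length at least $2n$. Let $w_i$ be the first $n$ letters of the $i$-th stretch, and let $\nu^{(i)}\in\{\nu_1,\dots,\nu_r\}$ be the measure that charges $[w_i]$. Insert any loop $q_i\in Q_{\nu^{(i)}}(w_i)$ in front of $w_i$, for $1\le i\le p$. The new word has $\Delta=t+O(p\theta^n)\in U'$. The insertion lengthens the $i$-th marked run by $|q_i|$ and leaves the unmarked runs as they were. So different choices give different words. By Lemma \ref{return}(a), $M_\epsilon(U')\ge c\epsilon^{-p}$. Hence $t$ is in the support of the limit.
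\end{proof}

\subsection{Proofs of Theorems \ref{endpoint} and \ref{main}}
\begin{proof}[Proof of Theorem \ref{endpoint}]
Define $p(t)=0$ if $X_t$ carries no dominant measure, and $p(t)=\infty$ if it carries a non-isolated one. Otherwise let $p(t)$ be the integer of Proposition \ref{tame}. If $p(t)=0$, Lemma \ref{upper} with $\mathcal V=\emptyset$ shows that the words with $\Delta$ near $t$ give a series converging at some $\sigma<\da$. Together with Propositions \ref{wild} and \ref{tame}, this shows that $p(\cdot)$ is upper semicontinuous.

Thus $\Omega_j=\{t:p(t)\ge j\}$ is closed for $1\le j\le\infty$. For finite $j$, a partition of unity shows that $\epsilon^jM_\epsilon$ converges vaguely on $\R\setminus\Omega_{j+1}$ to a Radon measure $m_j$. Its support contains $\Omega_j\setminus\Omega_{j+1}$.

In any subset of $\R$, only countably many points are isolated from the left or from the right. Let $\log\mathcal E$ consist of these points for all the sets $\Omega_j$ and $\{D>r\}$, $r\in\mathbb Q$, together with the atoms of all the $m_j$. If $a,b\notin\mathcal E$, then $\sup_JD=\sup_{\inte J}D$, and $p=\max_Jp(\cdot)$ is attained in $\inte J$.

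(i) By Lemma \ref{upper} with $\mathcal V=\emptyset$ and compactness of $J$, the series converges for $\sigma>\sup_JD$. Conversely, let $t\in\inte J$ and let $\nu$ be ergodic on $X_t$. Choose a long $w\in\Lg(\supp\nu)$ and $u,v$ with $\Delta(uwv)$ close to $t$. By Lemmas \ref{words}(c) and \ref{free}, $\Delta(uqwv)\in J$ for all $q\in Q_\nu(w)$. By Lemma \ref{return}(a), the abscissa is at least $d(\nu)$.

(ii) If $p=0$, compactness gives (A). If $p=\infty$, Proposition \ref{wild} gives (C). Otherwise $J$ is disjoint from $\Omega_{p+1}$, its endpoints are not atoms of $m_p$, and its interior meets $\supp m_p$. So $\epsilon^p\zeta(\da+\epsilon)\to m_p(J)\in(0,\infty)$.

(iii) Dominant measures exist, by (\ref{var}) and the ergodic decomposition. Let $\nu$ be one, and let $x$ have a dense orbit in $\supp\nu$. Let $C_0$ bound $|\Delta|$ on $\Lg(K)$. The values of $\Delta$ on the prefixes of $x$ have a limit point $t\in[-C_0,C_0]$, and then $\supp\nu\subset X_t$. So if $J\supset[-C_0,C_0]$, every dominant measure lies on some $X_t$ with $t\in J$. Now apply (ii).

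(iv) If $f$ is cohomologous to zero, then $K=\Lambda$ and the only dominant measure has support $\Lambda$. Each word has at most one stretch, so $p=1$. Otherwise $K\ne\Lambda$, and we can fix $\omega\notin\Lg(K)$. Apply Lemma \ref{return}(b) to a dominant measure, with $u,v,w$ fixed. The words there have $|\Delta|\le C_1j$, with $C_1$ independent of $j$. Hence $p\ge j$ whenever $J\supset[-C_1j,C_1j]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
At an endpoint, use Theorem \ref{endpoint}. In the interior, $M_\epsilon(J)$ is finite for $\epsilon>0$. If $H=\R$, Theorem \ref{interior} gives (B) with $\mathcal E=\emptyset$. If $H=\kappa\Z$, let $\log\mathcal E$ consist of the atoms of $m$ and the endpoints of the gaps of $\supp m$. Then either $m(\inte J)=m(J)>0$, which gives (B), or $J$ misses $\supp m$ and $\zeta$ is a finite sum.
\end{proof}

\section{Examples}\label{examples}
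The first example shows that the exceptional set is needed, both in the interior and at the endpoints.

\begin{example}\label{ex1}\rm
Let $S$ be any set of positive integers and let $\eta>0$ be small. Put $\eta_n=0$ for $n\in S\cup\{0\}$, and $\eta_n=\eta e^{-n^2}$ otherwise. Let $l_n=3^{-n}e^{\eta_n}$.

Let $T_0$ be the usual map for the middle third Cantor set. Define $\Psi:[0,1]\to\R$ by $\Psi(0)=0$, by $\Psi'=1$ on the Cantor set, and by
$$\Psi'=1+(3e^{\eta_n}-2e^{\eta_{n+1}}-1)\beta_G$$
on each gap $G$ of length $3^{-n-1}$. Here $\beta_G$ is a rescaled copy of a fixed smooth bump function, compactly supported in $G$ and with average $1$ on $G$. The coefficients are $O(\eta e^{-n^2})$, so $\Psi$ is $C^\infty$ and $C^1$-close to the identity. Since $|\Psi(G)|=l_n-2l_{n+1}$, summing over gaps shows that $\Psi$ maps each basic interval of level $n$ to an interval of length $l_n$. Thus $T=\Psi T_0\Psi^{-1}$ is a $C^\infty$ cookie cutter map with $|I_w|=l_{|w|}$ and $\phi=-\log3$ on $\Lambda$.

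Let $\mu$ be the $(4/5,1/5)$ Bernoulli measure, and take $a=1$, $b=3/2$. Write $n_i$ for the number of letters $i$ in a word $w$ of length $n$.

For the interior point $\alpha=\log(5/2)/\log3$ we have $\da=\log2/\log3$ and $\Delta(w)=(n_1-n_2)\log2-\alpha\eta_n$. Hence
$$\zeta(s)=\sum_{n\in S,\ n\text{ even}}\binom n{n/2}3^{-ns}.$$
For the endpoint $\alpha=\log(5/4)/\log3$ we have $\da=0$ and $\Delta(w)=-n_2\log4-\alpha\eta_n$. Hence $\zeta(s)=\sum_{n\in S}3^{-ns}$.

Take for $S$ the integers in $\bigcup_j[2^{j^2},2^{j^2+1}]$. Then $(\sigma-\da)^{1/2}\zeta(\sigma)$ in the first case, and $\sigma\zeta(\sigma)$ in the second, have lower limit zero and finite positive upper limit. So none of (A), (B), (C) holds.

Now let $S$ contain all positive integers, so that $T=T_0$. At the interior point, $\kappa=\log2$ and $\zeta\equiv0$ whenever $2^j<a<b<2^{j+1}$. So the threshold $e^\kappa$ in Theorem \ref{interior} cannot be lowered, and no lower bound on $b-a$ can replace it. At the endpoint, if $4^{-p}<a<4^{1-p}$ and $b>1$, then $\zeta(s)=\sum_{n\ge1}\sum_{j<p}\binom nj3^{-ns}$ has a pole of order $p$ at $0$.
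\end{example}

Next we show that there is no general upper bound in case (C).

\begin{example}\rm
Take $T=T_0$ and any decreasing function $\Phi:(0,1)\to(0,\infty)$. For $j\ge2$ choose a positive integer $n_j$ with $(2/\sqrt3)^{n_j}\ge\Phi(1/(2j+2))$. Let $Y_j$ be the set of sequences in which the letter $2$ occurs at most $n_j$ times, at mutual distances at least $j$. The union $Y=\bigcup_jY_j$ is closed, because a limit of points of $Y_j$ with $j\to\infty$ contains at most one $2$. Its only invariant measure sits on $1^\infty$.

Put $f=\dist(\cdot,Y)$, $\alpha=P(f)/\log3$ and $\psi=f+\alpha\phi$. Then $P(\psi)=0$, $\min\mathcal I_\alpha=0$ and $\da=0$. For wide windows $\zeta$ counts every word of $\Lg(Y)$. These include the $2^{n_j}$ concatenations of $n_j$ blocks $1^j$ or $21^{j-1}$. So for $1/(2j+2)\le\sigma\le1/(2j)$,
$$\zeta(\sigma)\ge(2\cdot3^{-j\sigma})^{n_j}\ge(2/\sqrt3)^{n_j}\ge\Phi(\sigma).$$
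Here the only dominant measure lives on a fixed point. Thus isolation is a stronger condition than having support of finite type.
\end{example}

\section{Final discussion}
Case (C) never occurs if $f$ is cohomologous to a locally constant function, for instance when $T$ is piecewise affine and $\mu$ is Bernoulli or Markov. Indeed, we may then take $f_0$ locally constant. So $K$ is of finite type, and periodic orbits of small cost lie in $K$. A dominant measure is an equilibrium state on an irreducible component of $K$, so its support is that component. Periodic points of $K$ close to a component belong to it, and hence the measure is isolated.

Our results leave one regime only partly described. At an endpoint, a narrow window may give an abscissa that is finite but smaller than $\da$. Theorem \ref{endpoint}(i) identifies this abscissa, but we have not determined the growth of $\zeta$ there.

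\end{document}
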